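\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\dashv$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\gen}{\langle\mathcal I\rangle}
\newcommand{\rs}{\restriction}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Ladder gaps, normal ideals,\\ and the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abraham and Shelah obtained a model, with $2^{\aleph_0}>\aleph_1$, in
which the statement ``every gap has a $C$-Hausdorff subgap'' is true for
all ladder systems $C$ over a stationary set and false for all ladder
systems over its complement. We obtain this together with the continuum
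hypothesis. More generally, any normal ideal on $\omega_1$ can be
prescribed to generate the family of sets over which the statement is
true, while every gap has a Hausdorff subgap. The continuum can be
$\aleph_1$ or any cardinal of cofinality above $\aleph_1$.

We also prove that if $\mathfrak p>\aleph_1$, then a gap that is Hausdorff
on one stationary set has a Hausdorff subgap.
\end{abstract}

\section{Introduction}

We begin with the terminology, which is that of Abraham and Shelah
\cite{AS}. For $a,b\subseteq\omega$ let $X(a,b)$ be the least $k$ with
$a\setminus b\subseteq k$, or $\infty$ if there is none. We write
$a\subseteq^* b$ when $X(a,b)$ is finite. Note that
\begin{equation}\label{tri}
X(a,c)\leq\max\{X(a,b),X(b,c)\}.
\end{equation}
A {\em pre-gap} $g=\{(a_i\mid i\in I),(b_j\mid j\in J)\}$ consists of a
$\subseteq^*$-increasing and a $\subseteq^*$-decreasing sequence of
infinite subsets of $\omega$, indexed by uncountable sets
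$I,J\subseteq\omega_1$, with $a_i\subseteq^* b_j$ for all $i,j$. It is a
{\em gap} if no $x$ satisfies $a_i\subseteq^*x\subseteq^*b_j$ for all
$i,j$. Its {\em subgaps} are the restrictions $g\rs(I',J')$ to uncountable
sets of indices. It is {\em Hausdorff} if
$\{i\in I\cap j\mid X(a_i,b_j)\leq n\}$ is finite for all $j\in J$ and
$n\in\omega$. A pre-gap with a Hausdorff subgap is a gap in every
extension that preserves $\omega_1$.

A {\em ladder system} $C$ over $S\subseteq\omega_1$ gives each limit
$\delta\in S$ an increasing sequence $(c_\delta(n)\mid n\in\omega)$
cofinal in $\delta$. For such $\delta$ and for $i<\delta$ put
\[ \lambda_\delta(i)=\lambda^C_\delta(i)=|\{n\mid c_\delta(n)\leq i\}|. \]
For all other $\xi<\omega_1$ let $\lambda_\xi$ be constantly $0$. The next
definition restates two definitions from \cite{AS}. We allow $S$ to be
nonstationary, in which case the requirements are vacuous.

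\begin{definition}
A pre-gap is $S$-Hausdorff if there is a club $D$ such that, whenever
$\delta\in S\cap D$, $j\in J\setminus\delta$ and $n\in\omega$, the set
$\{i\in I\cap\delta\mid X(a_i,b_j)\leq n\}$ is bounded in $\delta$.
It is $C$-Hausdorff if the same holds for the sets
$\{i\in I\cap\delta\mid X(a_i,b_j)<\lambda_\delta(i)\}$.
\end{definition}

Assume G.C.H., and let $S$ be stationary and co-stationary. The main
theorem of \cite{AS} gives, for each $\kappa$ with $\cf(\kappa)>\aleph_1$,
a c.c.c.\ extension in which $2^{\aleph_0}=\kappa$ and the following hold.
\begin{description}
\item[(A)] If $C$ is a ladder system over $S$, then all gaps have
$C$-Hausdorff subgaps.
\item[(B)] If $E$ is a ladder system over $\omega_1\setminus S$, then some
gap has no $E$-Hausdorff subgap.
\end{description}
Our aim is to obtain this splitting of $\omega_1$ under CH, and to replace
the set $S$ with an arbitrary normal ideal.

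Normal ideals on $\omega_1$ are understood to contain the nonstationary
sets. If $\cI$ is such an ideal in the ground model, then in any extension
$\gen$ denotes the normal ideal that it generates. Its members are the
sets that are covered, up to a nonstationary set, by a diagonal union of
members of $\cI$.

\begin{theorem}\label{main}
Assume G.C.H. Let $\cI$ be a normal ideal on $\omega_1$, and let $\kappa$
be either $\aleph_1$ or a cardinal with $\cf(\kappa)>\aleph_1$. There is a
proper, cardinal preserving poset which forces that $2^{\aleph_0}=\kappa$,
that $\gen\cap V=\cI$, and the following.
\begin{enumerate}
\item Every gap has a Hausdorff subgap.
\item If $S\in\gen$ and $C$ is a ladder system over $S$, then every gap
has a $C$-Hausdorff subgap.
\item If $U\subseteq\omega_1$, $U\notin\gen$, and $E$ is a ladder system
over $U$, then some gap has no $E$-Hausdorff subgap.
\end{enumerate}
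For $\kappa=\aleph_1$ the poset adds no reals. Otherwise it is a c.c.c.\
poset of size $\kappa$, and it forces $\mathfrak p>\aleph_1$.
\end{theorem}

When $\cI$ is generated by $S$ and $\kappa=\aleph_1$, we get (A), (B) and
CH. Moreover (B) holds over every stationary subset of
$\omega_1\setminus S$ in the extension. When $\cI$ is the nonstationary
ideal, all gaps have Hausdorff subgaps, and yet no ladder system over any
stationary set serves them all.

The closest earlier result under CH is due to Abraham and
Todor\v{c}evi\'c \cite{AT}. Their dichotomy for P-ideals on $\omega_1$ is
consistent with CH and gives every gap a Hausdorff subgap. But it also
gives an uncountable set almost disjoint from all the ladders of any given
system, and this is what has to be avoided for item 3. We shall modify
their poset so that it preserves certain guessing sets. This is the main
new step (section \ref{pres}).

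It is natural to ask whether a single gap can serve all the systems $E$ in
(B). Such a gap would be indestructible, by (A), and would have no
Hausdorff subgap. Gaps with these two properties exist consistently, by
Hirschorn \cite{H} and by Borodulin-Nadzieja and Chodounsk\'y \cite{BC}.
Nevertheless, our second theorem gives a negative answer in every model of
$\mathfrak p>\aleph_1$.

\begin{theorem}\label{second}
If $\mathfrak p>\aleph_1$ and $S$ is stationary, then every $S$-Hausdorff
gap has a Hausdorff subgap.
\end{theorem}

\section{Guessing sets and generic gaps}

Let $g$ be a gap indexed by $I$ and $J$. For $\xi\notin J$ let $b_\xi$
stand for $b_{\min(J\setminus\xi)}$. For $\xi<\omega_1$ and $n\in\omega$
define
\[ Y(\xi,n)=\{i\in I\mid X(a_i,b_\xi)>n\}. \]
These sets decrease with $n$. By (\ref{tri}),
\begin{equation}\label{mono}
\mbox{if }\xi\leq\eta\mbox{ and }k\in\omega,\mbox{ then }
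Y(\xi,n)\subseteq Y(\eta,k)\mbox{ for all large enough }n.
\end{equation}

\begin{lemma}\label{gap}
\begin{enumerate}
\item Let $(u_\alpha\mid\alpha\in A)$ be an uncountable family of finite
subsets of $I$ such that each $i$ lies in only countably many $u_\alpha$.
Then for all large enough $\eta<\omega_1$ and all $n$, there are
uncountably many $\alpha$ with $u_\alpha\subseteq Y(\eta,n)$.
\item Let $K\subseteq\omega_1$ be uncountable and $k\in\omega$. Then all
but countably many $i\in I$ lie in $Y(j,k)$ for uncountably many $j\in K$.
\end{enumerate}
\end{lemma}
\pf Put $d_\alpha=\bigcap_{i\in u_\alpha}a_i$ (this is $\omega$ if
$u_\alpha$ is empty). Let $x$ be the set of integers that lie in
uncountably many $d_\alpha$. For each $i\in I$, all but countably many
$\alpha$ satisfy $a_i\subseteq^*d_\alpha\subseteq x$. Since $g$ is a gap,
$x\setminus b_\eta$ is infinite for all large $\eta$. If
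$t\in x\setminus b_\eta$ and $t\geq n$, then
$u_\alpha\subseteq Y(\eta,n)$ whenever $t\in d_\alpha$. This proves 1.

If 2 had uncountably many exceptions, then by 1 there would be $\eta$ such
that every $Y(\eta,n)$ contains an exception. But by (\ref{mono}) a single
$n$ satisfies $Y(\eta,n)\subseteq Y(j,k)$ for uncountably many $j\in K$.
\qed

For $x\subseteq\omega_1$, let $\acc(x)$ be the set of countable limit
ordinals $\xi>0$ in which $x\cap\xi$ is unbounded. Given $g$ and a ladder
system $C$, call $x\subseteq I$ {\em thin} if, for all $\xi\in\acc(x)$ and
$n\in\omega$,
\[ X(a_i,b_\xi)>n+\lambda_\xi(i)\quad\mbox{for all large enough }
i\in x\cap\xi. \]
If $W$ is thin and uncountable, then $g\rs(W,J)$ is both Hausdorff and
$C$-Hausdorff. Indeed, for $j\geq\xi$ we have
$X(a_i,b_j)\geq X(a_i,b_\xi)$ as soon as the right side exceeds
$X(b_j,b_\xi)$. Also, every infinite subset of $W\cap j$ accumulates at
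some $\xi\leq j$.

A {\em model} is a countable $M\prec H(\chi)$, for a large regular $\chi$,
that contains the objects under discussion. We write
$\delta_M=M\cap\omega_1$. In all posets, $q\geq p$ means that $q$ extends
$p$.

\begin{definition}
A set $N\subseteq\delta_M$ guesses the model $M$ if $N$ meets every
uncountable $A\subseteq\omega_1$ that belongs to $M$.
\end{definition}

In this case $N\cap A$ is unbounded in $\delta_M$, since the final
segments $A\setminus\gamma$, for $\gamma<\delta_M$, belong to $M$.

The gaps for item 3 of Theorem \ref{main} come from two posets, one for
each kind of iteration. In the next two lemmas $M$ is a model,
$\delta=\delta_M$, and $\lambda:\delta\to\omega$ is nondecreasing and
unbounded. The first lemma uses Todor\v{c}evi\'c's device of intersecting
a gap with a Cohen real (see \cite{TF}).

\begin{lemma}\label{cohen}
Cohen forcing adds a gap $\{(a_i\mid i\in\omega_1),(b_j\mid
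j\in\omega_1)\}$ such that, for all $M$ and $\lambda$ in the ground model
and all $j$, the set $\{i<\delta\mid X(a_i,b_j)<\lambda(i)\}$ guesses
$M[G]$.
\end{lemma}
\pf Take a gap $\{(a'_i\mid i\in\omega_1),(b'_j\mid j\in\omega_1)\}$ in
$V$. Let $c\subseteq\omega$ be the generic set, and put $a_i=a'_i\cap c$
and $b_j=b'_j\cap c$. Recall that an uncountable set of ordinals in $V[G]$
has an uncountable subset in $V$, and likewise for $M[G]$ and $M$.

Suppose this pre-gap is not a gap. Then there are $k$, an uncountable
$A\in V$, and a condition $s\in2^m$ forcing that
$(a'_i\setminus b'_j)\cap c\subseteq k$ for all $i,j\in A$. Lemma
\ref{gap} gives $i,j\in A$ with $X(a'_i,b'_j)>\max\{k,m\}$. So an
extension of $s$ forces the opposite.

Now let $A\in M$ be uncountable and $s\in 2^m$. Pick $i\in A\cap\delta$
with $\lambda(i)>m$. Extending $s$ by enough zeros forces
$X(a_i,b_j)\leq m$. \qed

Let $R$ be the poset of sequences $((a_i,b_i)\mid i\leq\alpha)$, for
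$\alpha<\omega_1$, such that $a_i\subseteq b_i\subseteq\omega$, both $a_i$
and $b_i\setminus a_i$ are infinite, and $a_i\subseteq^*a_j$ and
$b_j\subseteq^*b_i$ for $i<j$. It is ordered by end-extension, and a
diagonal argument shows that it is countably closed. The generic pre-gap
is a gap. For given $x\subseteq\omega$, we can find $z$, infinite and
co-infinite in $b_\alpha\setminus a_\alpha$, that is disjoint from $x$ or
included in $x$. At the next index we add $z$ to $a_\alpha$ in the first
case, and remove it from $b_\alpha$ in the second.

\begin{lemma}\label{closed}
For every $p\in R\cap M$ there are $N\subseteq\delta$ and an
$(M,R)$-generic $q\geq p$ which forces that $N$ guesses $M[G]$ and that,
for every $j$, $X(a_i,b_j)<\lambda(i)$ for all but finitely many $i\in N$.
\end{lemma}
\pf List the dense open sets in $M$ as $\cD_l$, and the names in $M$ for
uncountable subsets of $\omega_1$ as $\dot A_l$, for $l\in\omega$. We
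define $p=p_0\leq p_1\leq\cdots$ in $M$, with last indices $\alpha_l$. We
also define sets $a^l\subseteq b^l$ that differ finitely from
$a_{\alpha_l}$ and $b_{\alpha_l}$, starting with $a^0=a_{\alpha_0}$ and
$b^0=b_{\alpha_0}$.

At step $l$ pick $t_l\in b^l\setminus a^l$ above the earlier $t$'s. Extend
$p_l$ in $M$ to force, for a specific $m_l>t_l$, that
$a_i\setminus m_l\subseteq b^l$ for uncountably many $i\in\dot A_l$.
Extend further to $p_{l+1}\in\cD_l\cap M$ that forces such an
$i_l\leq\alpha_{l+1}$, with $\lambda(i_l)>m_l$, into $\dot A_l$. Choose
$m\geq m_l$ so that $a^l\cup a_{i_l}\subseteq a_{\alpha_{l+1}}\cup m$ and
$b_{\alpha_{l+1}}\subseteq b^l\cup m$. Below $m$ let $a^{l+1}$ and
$b^{l+1}$ agree with $a^l\cup(a_{i_l}\setminus m_l)$ and $b^l$. From $m$
on let them agree with $a_{\alpha_{l+1}}$ and $b_{\alpha_{l+1}}$.

Put $a_\delta=\bigcup_l a^l$ and $b_\delta=\bigcap_l b^l$. Then
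$a_\delta\subseteq b_\delta$, and each $t_l$ is in
$b_\delta\setminus a_\delta$. Placing this pair on top of $\bigcup_l p_l$
gives $q$. Let $N=\{i_l\mid l\in\omega\}$. For each $j$, the condition $q$
forces that
$X(a_{i_l},b_j)\leq\max\{m_l,X(a_\delta,b_j)\}=m_l<\lambda(i_l)$ for all
large $l$. \qed

\section{Specializing gaps with finite conditions}

Fix a gap $g$ and a ladder system $C$ over a set $S$, possibly empty. The
following poset $P_{g,C}$ is a variant of the one in \cite{AS}. A
condition is a pair $p=(w^p,s^p)$ of finite sets $w^p\subseteq I$ and
$s^p\subseteq\omega_1\times\omega$. Define $p\leq q$ iff
$w^p\subseteq w^q$, $s^p\subseteq s^q$, and
\[ X(a_i,b_\xi)>n+\lambda_\xi(i)\quad\mbox{whenever }(\xi,n)\in s^p
\mbox{ and }i\in(w^q\setminus w^p)\cap\xi. \]
Any pair can be added to $s^p$, and any large enough $i\in I$ to $w^p$. So
the generic filter yields a thin unbounded subset of $I$. Two conditions
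are compatible iff their coordinatewise union extends both. Put
$q\rs\delta=(w^q\cap\delta,s^q\cap(\delta\times\omega))$.

\begin{lemma}\label{reflect}
Let $M$ be a model and $\delta=\delta_M$. Let $q$ be a condition, and
suppose that $\delta\notin S$ or that $s^q$ contains no pair $(\delta,n)$.
Let $A\subseteq\omega_1$ be uncountable, and let
$(p_\alpha\mid\alpha\in A)\in M$ be conditions compatible with
$q\rs\delta$ whose first coordinates form a $\Delta$-system with root
$w\subseteq w^q$. Then there is an uncountable $A'\subseteq A$ in $M$ such
that $q$ is compatible with $p_\alpha$ for all $\alpha\in A'\cap\delta$.
\end{lemma}
\pf There is $k$ such that $k\geq n+\lambda_\xi(i)$ whenever
$(\xi,n)\in s^q$, $\xi\geq\delta$ and $i<\delta$. Apply Lemma \ref{gap} in
$M$ to the sets $w^{p_\alpha}\setminus w$, and get $\eta<\delta$. By
(\ref{mono}) there is $m$ with $Y(\eta,m)\subseteq Y(\xi,k)$ for all
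$\xi\geq\delta$ mentioned in $s^q$. Let
$A'=\{\alpha\in A\mid w^{p_\alpha}\setminus w\subseteq Y(\eta,m)\}$.

For $\alpha\in A'\cap\delta$ we have $p_\alpha\in M$. In the union of
$p_\alpha$ and $q$, the requirements at ordinals $\xi<\delta$ hold because
$p_\alpha$ is compatible with $q\rs\delta$. Those at $\xi\geq\delta$ come
from $q$, and they hold by the choice of $m$. \qed

\begin{theorem}\label{finite}
$P_{g,C}$ satisfies the c.c.c. If $N$ guesses $M$ and $\delta_M\notin S$,
then $P_{g,C}$ forces that $N$ guesses $M[G]$.
\end{theorem}
\pf Given $\aleph_1$ conditions, we may assume that both coordinates form
$\Delta$-systems, and that all the conditions extend the root. Take a
model containing this family. Apply Lemma \ref{reflect} to a member $q$ of
the family whose part outside the root lies strictly above $\delta_M$.
This proves the c.c.c.

Let $\dot A\in M$ name an uncountable subset of $\omega_1$. Consider the
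conditions $r$ for which there is an uncountable family
$(p_\alpha\mid\alpha\in A)$ with the following properties:
$p_\alpha\Vdash\alpha\in\dot A$; the first coordinates form a
$\Delta$-system with root included in $w^r$; and $r$ forces that
uncountably many $p_\alpha$ are in $G$. These $r$ are dense, because in a
c.c.c.\ poset some member of any uncountable family forces that
uncountably many members are in $G$.

So every condition has an extension $q$ that extends such an $r\in M$,
whose family can be taken in $M$. Since $q\rs\delta_M\geq r$, uncountably
many $p_\alpha$ are compatible with $q\rs\delta_M$. Apply Lemma
\ref{reflect} to these, and pick $\alpha\in A'\cap N$. A common extension
of $q$ and $p_\alpha$ forces that $N$ meets $\dot A$. \qed

\begin{lemma}\label{centered}
If $N$ guesses $M$, then every $\sigma$-centered poset in $M$ forces that
$N$ guesses $M[G]$.
\end{lemma}
\pf Fix in $M$ a countable partition into centered pieces, and let
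$\dot A$ be as above. Any condition has an extension $q$ that forces some
ordinal above $\delta_M$ into $\dot A$. The ordinals forced into $\dot A$
by members of the piece of $q$ then form an uncountable set in $M$, and
$N$ meets it. \qed

\section{Specializing gaps with countable conditions}

Again fix a gap $g$ and a ladder system $C$ over $S$. Our conditions carry
two kinds of side conditions. The first kind are promises in the style of
Shelah \cite[Ch.~V]{Sh}, used as in \cite{AT}. A {\em promise} is a pair
$(K,k)$ with $K\subseteq\omega_1$ uncountable and $k\in\omega$. For
$z\subseteq I$ put
\[ K[z]=\{j\in K\mid z\subseteq Y(j,k)\}. \]
The second kind is introduced in order to preserve guessing.

\begin{definition}
A rule is a function $\sigma$ that assigns a natural number to each finite
sequence $(\xi,y_0,\ldots,y_l)$, where $\xi<\omega_1$ and the $y_m$ are
countable subsets of $I$. A set $x\subseteq I$ obeys $\sigma$ at
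$\xi\in\acc(x)$ if $x\cap\xi$ is the union of initial segments
$y_0\subseteq y_1\subseteq\cdots$, each bounded in $\xi$, such that for
every $l$
\[ (x\cap\xi)\setminus y_l\subseteq Y(\xi,\sigma(\xi,y_0,\ldots,y_l)). \]
\end{definition}

A condition in $Q=Q_{g,C}$ is a triple $p=(x^p,\cK^p,\Sigma^p)$, where
$x^p$ is a countable thin set, $\cK^p$ is a countable set of promises, and
$\Sigma^p$ is a countable set of rules. Define $p\leq q$ iff
\begin{description}
\item[a.] $x^q$ end-extends $x^p$, $\cK^p\subseteq\cK^q$, and
$\Sigma^p\subseteq\Sigma^q$.
\item[b.] If $(K,k)\in\cK^p$, then $(K[x^q\setminus x^p],k)\in\cK^q$. In
particular, $K[x^q\setminus x^p]$ is uncountable.
\item[c.] $x^q$ obeys every rule in $\Sigma^p$ at every
$\xi\in\acc(x^q\setminus x^p)$.
\end{description}
This is a partial order. Formally, $g$ and $C$ are attached to each
condition, so that they can be recovered from $Q$. Promises and rules can
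be added freely, and two conditions with the same first coordinate are
compatible. By part 2 of Lemma \ref{gap}, all but countably many $i\in I$
can be added to $x^p$. So the generic filter yields a thin unbounded
subset of $I$.

\begin{lemma}\label{ext}
If $p\in Q$ and $\cD$ is dense above $p$, then there is $\xi<\omega_1$
such that for every $n$ some $r\geq p$ in $\cD$ satisfies
$x^r\setminus x^p\subseteq\xi\cap Y(\xi,n)$.
\end{lemma}
\pf Otherwise a single $k$ is a counterexample for all $\xi$ in an
uncountable set $K$. Add $(K,k)$ to $\cK^p$, and extend to $r\in\cD$. Any
$\xi\in K[x^r\setminus x^p]$ above $x^r$ gives a contradiction. \qed

Let $\delta<\omega_1$ be a limit ordinal, and let $\tau$ map finite
increasing sequences of conditions to natural numbers. A sequence
$p_0\leq p_1\leq\cdots$ with all $x^{p_l}$ bounded in $\delta$ is {\em
$\tau$-fast} if
\begin{equation}\label{fast}
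X(a_i,b_\delta)>\tau(p_0,\ldots,p_l)+\lambda_\delta(i)\quad\mbox{for all }
l\mbox{ and all }i\in x^{p_{l+1}}\setminus x^{p_l}.
\end{equation}
Suppose that $\delta=\delta_M$, that $p_l\in M$, and that $\cD\in M$ is
dense. Then we can always choose $p_{l+1}\in\cD\cap M$ in accordance with
(\ref{fast}). Indeed, take $\xi<\delta$ from Lemma \ref{ext}, and use
(\ref{mono}) to find $n$ with
$Y(\xi,n)\subseteq Y(\delta,\tau(p_0,\ldots,p_l)+\lambda_\delta(\xi))$.

\begin{lemma}\label{limit}
For every limit $\delta<\omega_1$ there is a function $\tau_\delta$ with
the following property. If $(p_l\mid l\in\omega)$ is $\tau_\delta$-fast
and $x=\bigcup_l x^{p_l}$ is unbounded in $\delta$, then the sequence has
an upper bound with first coordinate $x$.
\end{lemma}
\pf Fix enumerations of the promises and the rules of each condition.
Choose $n_l=\tau_\delta(p_0,\ldots,p_l)$ larger than $n_{l-1}$, and so
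large that the following hold for every $m\leq l$.
\begin{enumerate}
\item If $(K,k)$ is among the first $l$ promises of $p_m$, then
$Y(\delta,n_l)\subseteq Y(j,k)$ for uncountably many
$j\in K[x^{p_l}\setminus x^{p_m}]$. This is possible by (\ref{mono}).
\item If $\sigma$ is among the first $l$ rules of $p_m$, then
$n_l\geq\sigma(\delta,x^{p_e},\ldots,x^{p_l})$ for all $e\leq l$.
\end{enumerate}
A fast sequence satisfies $x\setminus x^{p_l}\subseteq Y(\delta,n_l)$. By
1, $K[x\setminus x^{p_m}]$ is uncountable for every $(K,k)\in\cK^{p_m}$.
By 2, $x$ obeys each rule of $p_m$ at $\delta$, as witnessed by a final
segment of the sequence $(x^{p_l})$. Thinness at $\delta$ follows from
(\ref{fast}). Below $\delta$, thinness and obedience are inherited from
the $p_l$. For the upper bound take $x$, all the promises and rules of the
$p_l$, and the promises $(K[x\setminus x^{p_m}],k)$. \qed

\subsection{Adding no reals}

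We use the following theorem of Shelah \cite[Ch.~V, Theorem 7.1 and
Ch.~VIII, \S2]{Sh}; see also \cite[\S5]{A}.

\begin{theorem}[Shelah]\label{NNR}
Assume CH. Suppose that in a countable support iteration of length
$\omega_2$ each iterand is forced to be $\alpha$-proper for all
$\alpha<\omega_1$, to be complete for a simple, countably complete
completeness system, and to satisfy the $\aleph_2$-p.i.c. Then the
iteration is proper, adds no reals, and satisfies the $\aleph_2$-c.c.
\end{theorem}

\begin{lemma}\label{iterable}
$Q$ and $R$ have the three properties required in Theorem \ref{NNR}.
\end{lemma}
\pf We treat $Q$ first.

\medskip\noindent{\bf $\alpha$-properness.}
Let $(M_\beta\mid\beta\leq\alpha)$ be a continuous chain of models with
$(M_\gamma\mid\gamma\leq\beta)\in M_{\beta+1}$. Put
$\delta_\beta=\delta_{M_\beta}$ and $\delta=\delta_\alpha$. We show by
induction on $\alpha$ that for $p\in Q\cap M_0$ and $n\in\omega$ there is
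$q\geq p$, generic for all the $M_\beta$, such that $x^q$ is an unbounded
subset of $\delta$ and $x^q\setminus x^p\subseteq Y(\delta,n)$.

For $\alpha=0$, build a $(\tau_\delta+n)$-fast sequence in $M_0$ that
meets all its dense sets, and apply Lemma \ref{limit}. For
$\alpha=\beta+1$, take $n'$ with
$Y(\delta_\beta,n')\subseteq Y(\delta,n)$. The inductive assumption for
$n'$ has a witness in $M_\alpha$, and we apply the case $\alpha=0$ to it.

For limit $\alpha$, take $\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$,
and put $\alpha_{-1}=-1$ and $p_0=p$. The inductive assumption and
(\ref{mono}) give $p_{l+1}\geq p_l$ in $M_{\alpha_l+1}$, generic for the
$M_\beta$ with $\alpha_{l-1}<\beta\leq\alpha_l$, such that $x^{p_{l+1}}$
is an unbounded subset of $\delta_{\alpha_l}$ and its new points lie in
\[ Y(\delta,\ n+\tau_\delta(p_0,\ldots,p_l)
+\lambda_\delta(\delta_{\alpha_l})). \]
Lemma \ref{limit} now gives $q$.

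\medskip\noindent{\bf Completeness.}
Let $\bar M$ be a countable transitive model and
$\delta=\omega_1^{\bar M}$. Suppose that, in the sense of $\bar M$, the
poset $\bar Q$ has the form $Q_{\bar g,\bar C}$ and satisfies Lemma
\ref{ext}. Let $p\in\bar Q$. The parameters of the system are triples
$u=(b,\lambda,\tau)$, where $b\subseteq^*b_\xi$ for all $\xi<\delta$,
$\lambda:\delta\to\omega$ is nondecreasing, and
$\tau:\bar Q^{<\omega}\to\omega$. Let $\mathcal G_u$ consist of the
$\bar M$-generic filters that contain $p$ and are generated by an
increasing sequence satisfying (\ref{fast}), with $b$ and $\lambda$ in
place of $b_\delta$ and $\lambda_\delta$. For all other posets or
parameters, let $\mathcal G_u$ consist of all the generic filters
containing $p$. The parameter is coded by a relation on $\bar M$, and the
definition quantifies only over elements and subsets of $\bar M$. So the
system is simple.

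Given $u_m=(b^m,\lambda^m,\tau^m)$ for $m\in\omega$, build a generic
sequence starting with $p$, as follows. At step $l$, take $\xi$ from Lemma
\ref{ext} for the $l$-th dense set. Use an $n$ that exceeds $X(b^m,b_\xi)$
and $\tau^m(p_m,\ldots,p_l)+\lambda^m(\xi)$ for all $m\leq l$. The
resulting filter is in $\mathcal G_{u_m}$, as witnessed by
$(p_l\mid l\geq m)$. So the system is countably complete.

Finally, suppose that $\bar M$ is the transitive collapse of a model $M$.
Let $u$ consist of $b_\delta$, $\lambda_\delta$, and the copy of
$\tau_\delta$ on $\bar Q$. The collapse fixes first coordinates. By Lemma
\ref{limit}, the preimage of every member of $\mathcal G_u$ has an upper
bound in $Q$.

\medskip\noindent{\bf The $\aleph_2$-p.i.c.}
Let $h:M\to M'$ be an isomorphism of models with $h(Q)=Q$, and let
$p\in Q\cap M$. It suffices to find an $M$-generic sequence $(p_l)$,
starting with $p$, such that all the $p_l$ and $h(p_l)$ have a common
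upper bound. The two models have the same $\delta$, and $x^{h(r)}=x^r$ for
$r\in Q\cap M$. Build the sequence to be fast for the function
\[ \max\{\tau_\delta(p_0,\ldots,p_l),\ \tau_\delta(h(p_0),\ldots,h(p_l))\}. \]
Then $(p_l)$ and $(h(p_l))$ have upper bounds with the same first
coordinate, and these bounds are compatible.

\medskip
The poset $R$ is countably closed, and isomorphisms of models fix its
conditions. So the three properties are immediate for $R$. \qed

\subsection{Preservation of guessing}\label{pres}

\begin{definition}
A poset preserves guessing at $\delta$ if the following holds. Whenever
$M$ is a model with $\delta_M=\delta$ and $N$ guesses $M$, every condition
in $M$ has an $M$-generic extension that forces that $N$ guesses $M[G]$.
\end{definition}

Countably closed posets preserve guessing at every $\delta$. The reason is
that the ordinals which extensions of a condition $p\in M$ can force into
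an uncountable set form an uncountable set in $M$. For $Q$ we may use only
extensions that satisfy (\ref{fast}), and this requirement refers to
$b_\delta$, which is not available in $M$. Moreover, an extension may add
infinitely many points, so that Lemma \ref{gap} does not apply to it. The
rules will reduce these points to finitely many.

Fix $p\in Q$ and a name $\dot A$ for an uncountable subset of $\omega_1$.
For $y\subseteq I$, not necessarily countable, define
\begin{align*}
\Phi(y)&=\{\alpha\mid\mbox{some }r\geq p\mbox{ with }x^r\subseteq y
\mbox{ forces }\alpha\in\dot A\},\\
F(y)&=\bigcup_{j<\omega_1}\ \bigcap_{k\in\omega}\Phi(y\cup Y(j,k)).
\end{align*}
Think of $F(y)$ as the set of values favored by $y$, as in the rank
analysis of Hechler forcing that originates in \cite{BD}. Both operations
are monotone, and $\Phi(y)\subseteq F(y)$. By (\ref{mono}), a witness $j$
for $\alpha\in F(y)$ can be replaced with any larger ordinal. It follows
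that for every $\eta$
\begin{equation}\label{trans}
\bigcap_{n\in\omega}F(y\cup Y(\eta,n))\subseteq F(y).
\end{equation}
To see this, take $j\geq\eta$ that is a witness for all $n$ at once. Given
$k$, use an $n$ with $Y(\eta,n)\subseteq Y(j,k)$.

Say that $y$ is {\em rich} (for $p$ and $\dot A$) if there is $\eta$ such
that $F(y\cup Y(\eta,n))$ is uncountable for every $n$. Supersets of rich
sets are rich.

\begin{lemma}\label{block}
Let $y\subseteq I$ and $\xi<\omega_1$.
\begin{enumerate}
\item If $\alpha\in\omega_1\setminus F(y)$, then there are $n\in\omega$
and $\beta<\omega_1$ such that $\alpha\notin F(y\cup Y(\xi,n)\cup u)$ for
all finite $u\subseteq I\setminus\beta$.
\item If $y$ is not rich, then there are $n\in\omega$ and $\beta<\omega_1$
such that $F(y\cup Y(\xi,n)\cup u)\subseteq\beta$ for all finite
$u\subseteq I\setminus\beta$.
\end{enumerate}
\end{lemma}
\pf In either case, suppose that each pair $(n,\beta)$ has a
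counterexample $u_{n,\beta}$. By Lemma \ref{gap} there is $\eta\geq\xi$
such that, for all $n$ and $k$, uncountably many $\beta$ satisfy
$u_{n,\beta}\subseteq Y(\eta,k)$. Given $k$, take $n$ with
$Y(\xi,n)\subseteq Y(\eta,k)$. Then for uncountably many $\beta$
\[ F(y\cup Y(\xi,n)\cup u_{n,\beta})\subseteq F(y\cup Y(\eta,k)). \]
In case 1 the right side contains $\alpha$ for every $k$, so that
$\alpha\in F(y)$ by (\ref{trans}). In case 2 it is unbounded for every
$k$, so that $y$ is rich. \qed

\begin{lemma}\label{rich}
There is $r\geq p$ such that $x^r$ is rich.
\end{lemma}
\pf Suppose not. We define a rule. Let $n(y,\alpha,\xi)$ and
$\beta(y,\alpha,\xi)$ be given by part 1 of Lemma \ref{block} when
$\alpha\in\omega_1\setminus F(y)$, and by part 2 when $\alpha=\omega_1$
and $y$ is not rich. In the remaining cases let them be $0$. For
$\theta<\omega_1$, a {\em $\theta$-task} is a pair $(u,\alpha)$ with
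$u\subseteq I\cap\theta$ finite and $\alpha\in\theta\cup\{\omega_1\}$. Fix
an enumeration of the $\theta$-tasks for each $\theta$.

Given $(\xi,y_0,\ldots,y_l)$, define countable ordinals
$\theta_0\leq\cdots\leq\theta_l$ recursively. Let $\theta_m$ be the least
ordinal, not below the earlier ones, such that
\[ \beta(y_m\cup u,\alpha,\xi)<\theta_m\quad\mbox{for every }
\theta_m\mbox{-task }(u,\alpha). \]
Thus $\theta_m$ depends only on $\xi,y_0,\ldots,y_m$. Let
$\sigma(\xi,y_0,\ldots,y_l)$ be the maximum of $n(y_l\cup u,\alpha,\xi)$,
where $(u,\alpha)$ ranges over the first $l+1$ of the $\theta_m$-tasks,
for each $m\leq l$. Let $p'$ be $p$ with the rule $\sigma$ added.

\medskip\noindent{\bf Claim.} {\em If $r\geq p'$ forces $\alpha\in\dot A$,
then $\alpha\in F(x^p\cup u)$ for some finite $u\subseteq x^r$.}
\medskip

Since $\alpha\in F(x^r)$, there is a least $\xi$ such that
\begin{equation}\label{least}
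\alpha\in F(x^p\cup(x^r\cap\xi)\cup u)\quad\mbox{for some finite }
u\subseteq x^r.
\end{equation}
Fix such a $u$, and suppose that $\xi>0$. By minimality
$\xi\in\acc(x^r\setminus x^p)$. Hence $x^p\subseteq\xi$, and $x^r$ obeys
$\sigma$ at $\xi$. Let $y_0,y_1,\ldots$ witness this, let $\theta_l$ be
the associated ordinals, and put $\theta=\sup_l\theta_l$.

Let $\alpha'=\alpha$ if $\alpha<\theta$, and $\alpha'=\omega_1$ otherwise.
For a large enough $l$, the pair $(u\cap\theta,\alpha')$ is one of the
tasks considered in the definition of $\sigma(\xi,y_0,\ldots,y_l)$. Put
\[ y=y_l\cup(u\cap\theta),\qquad n=n(y,\alpha',\xi),\qquad
\beta=\beta(y,\alpha',\xi). \]
Then $\beta<\theta$ and $(x^r\cap\xi)\setminus y_l\subseteq Y(\xi,n)$. So
(\ref{least}) gives
\[ \alpha\in F(y\cup Y(\xi,n)\cup(u\setminus\theta)). \]
Now $\alpha\notin F(y)$ by the minimality of $\xi$, and $y$ is not rich
because $y\subseteq x^r$. If $\alpha<\theta$, we have contradicted the
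choice of $n$ and $\beta$ by part 1 of Lemma \ref{block}. If
$\alpha\geq\theta$, we have contradicted their choice by part 2. Thus
$\xi=0$, and the claim is proved.

\medskip
Uncountably many $\alpha$ are forced into $\dot A$ by some
$r_\alpha\geq p'$. We may assume that the sets
$u_\alpha\subseteq x^{r_\alpha}$ given by the claim form a $\Delta$-system
with root $u$. The set $y=x^p\cup u$ is not rich. Let $\beta$ be given for
it by part 2 of Lemma \ref{block}, with $\xi=0$. Choose one of these
$\alpha\geq\beta$ with $u_\alpha\setminus u\subseteq I\setminus\beta$.
Then $\alpha\in F(y\cup(u_\alpha\setminus u))\subseteq\beta$, a
contradiction. \qed

\begin{theorem}\label{countable}
$Q_{g,C}$ preserves guessing at every $\delta\notin S$.
\end{theorem}
\pf Let $N$ guess $M$, where $\delta_M=\delta$. We first show that for
$p,\dot A\in M$ as above and $k\in\omega$, there is $r\geq p$ in $M$ that
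forces a member of $N$ into $\dot A$ and satisfies
\begin{equation}\label{good}
x^r\subseteq x^p\cup Y(\delta,k).
\end{equation}

A set that is rich for an extension of $p$ is rich for $p$. So by Lemma
\ref{rich} the conditions whose first coordinate is rich for $p$ are dense
above $p$. By Lemma \ref{ext} and (\ref{mono}), one of them, $r_0\in M$,
satisfies (\ref{good}). Let $\eta\in M$ witness that $x^{r_0}$ is rich,
and take $n$ with $Y(\eta,n)\subseteq Y(\delta,k)$. Put
$y=x^{r_0}\cup Y(\eta,n)$.

The set $F(y)$ is uncountable and belongs to $M$. So it contains some
$\alpha\in N$, with a witness $j\in M$. Take $m$ with
$Y(j,m)\subseteq Y(\delta,k)$. By elementarity some $r\geq p$ in $M$, with
$x^r\subseteq y\cup Y(j,m)$, forces $\alpha\in\dot A$. This $r$ satisfies
(\ref{good}).

Since $\delta\notin S$, we have $\lambda_\delta=0$. So steps of this kind
are allowed in a $\tau_\delta$-fast sequence. Starting from any condition
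in $M$, build such a sequence that meets all dense sets in $M$ and treats
all names $\dot A\in M$. The upper bound given by Lemma \ref{limit} is as
required. \qed

\section{Iteration of posets that preserve guessing}

In this section $M$ is a model that contains an iteration
$\langle P_\eta,\dot Q_\eta\mid\eta<\mu\rangle$ with limit $P_\mu$, and
$N$ guesses $M$.

\begin{lemma}\label{FS}
Suppose that the iteration has finite support and c.c.c.\ iterands. Assume
that for $\eta\in M\cap\mu$, whenever $N$ guesses $M[G_\eta]$, the iterand
$Q_\eta$ forces that $N$ guesses $M[G_{\eta+1}]$. Then $P_\mu$ forces that
$N$ guesses $M[G_\mu]$.
\end{lemma}
\pf We prove the conclusion for $P_\nu$ by induction on $\nu\in M$,
$\nu\leq\mu$. Only limit $\nu$ need an argument. Let $\dot A\in M$ be a
$P_\nu$-name for an uncountable subset of $\omega_1$. Above any condition
we can find uncountably many $p_\alpha\Vdash\alpha\in\dot A$ whose
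supports form a $\Delta$-system with root included in some $\eta<\nu$. By
the c.c.c., some $r=p_{\alpha_0}\rs\eta$ forces that
$A^*=\{\alpha\mid p_\alpha\rs\eta\in G_\eta\}$ is uncountable. The
conditions $r$ obtained in this way are dense.

So it suffices to consider a condition $q$ that extends such an $r\in M$,
with $\eta$ and the family in $M$. Take $G_\eta$ containing $q\rs\eta$. By
the inductive assumption $N\cap A^*$ is infinite. For some $\alpha$ in
this set, the supports of $p_\alpha$ and $q$ meet only below $\eta$. Then
$p_\alpha$ and $q$ are compatible. \qed

The proof of the next lemma follows the preservation of Suslin trees by
Abraham and Shelah \cite{AS93} and by Miyamoto \cite{Mi}.

\begin{lemma}\label{CS}
Suppose that the iteration has countable support and proper iterands.
Assume that for $\eta\in M\cap\mu$, whenever $M[G_\eta]\cap V=M$, the
iterand $Q_\eta$ preserves guessing at $\delta_M$. Then every condition in
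$P_\mu\cap M$ has an $M$-generic extension that forces that $N$ guesses
$M[G_\mu]$.
\end{lemma}
\pf Call $q\in P_\eta$ {\em good} if it is $(M,P_\eta)$-generic and forces
that $N$ guesses $M[G_\eta]$. We prove the following by induction on
$\nu\in M$, $\nu\leq\mu$.
\begin{quote}
Let $\eta\in M\cap\nu$, and let $q\in P_\eta$ be good. Suppose that $q$
forces $\dot p\in P_\nu\cap M$ and $\dot p\rs\eta\in G_\eta$. Then there
is a good $q'\in P_\nu$ with $q'\rs\eta=q$ that forces $\dot p\in G_\nu$.
\end{quote}
At a successor step, apply the hypothesis on the last iterand.

For limit $\nu$, take $\eta=\eta_0<\eta_1<\cdots$ cofinal in $M\cap\nu$.
List the dense open subsets of $P_\nu$ in $M$ as $\cD_l$, and the
$P_\nu$-names in $M$ for uncountable subsets of $\omega_1$ as $\dot A_l$.
Starting with $q$ and $\dot p$, we define good conditions
$q_l\in P_{\eta_l}$ and names $\dot p_l$ such that $q_l$ forces
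$\dot p_l\in P_\nu\cap M$ and $\dot p_l\rs\eta_l\in G_{\eta_l}$.

If $G_{\eta_l}$ contains $q_l$, then the set
\[ \{\alpha\mid\mbox{some }r\geq p_l\mbox{ in }\cD_l\mbox{ with }
r\rs\eta_l\in G_{\eta_l}\mbox{ forces }\alpha\in\dot A_l\} \]
is uncountable and belongs to $M[G_{\eta_l}]$. So it meets $N$. Let
$\dot p_{l+1}$ name a corresponding $r$, chosen in
$M[G_{\eta_l}]\cap V=M$. The inductive assumption gives a good $q_{l+1}$
with $q_{l+1}\rs\eta_l=q_l$ that forces
$\dot p_{l+1}\rs\eta_{l+1}\in G_{\eta_{l+1}}$.

As in the proof that properness is preserved, $q'=\bigcup_l q_l$ forces
every $\dot p_l$ into $G_\nu$. Hence $q'$ is good. \qed

\section{The models}

We now prove Theorem \ref{main}. In $V$, or in any extension of $V$ with
the same $\omega_1$, call a model $M$ {\em free} if $\cI\in M$ and
$\delta_M$ lies in no member of $\cI\cap M$. Then $\delta_M$ lies in no
member of $\gen\cap M$. If $G$ contains an $M$-generic condition, then
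$M[G]$ is free as well.

If $U\notin\gen$, then any given object belongs to a free model $M$ with
$\delta_M\in U$. To see this, take a continuous $\in$-chain of models
$(M_\alpha\mid\alpha<\omega_1)$ containing the object, and list
$\cI\cap\bigcup_\alpha M_\alpha$ as $(S_\xi\mid\xi<\omega_1)$. For club
many $\delta$ we have $\delta_{M_\delta}=\delta$ and
$\cI\cap M_\delta=\{S_\xi\mid\xi<\delta\}$. Choose such a $\delta\in U$
outside the diagonal union of the $S_\xi$. It follows in particular that
every proper poset forces $\gen\cap V=\cI$.

We write $V_\eta$ for the intermediate models of the following iterations.

\medskip\noindent{\bf Case 1:} $\kappa=\aleph_1$.
Iterate with countable support for $\omega_2$ steps. Each iterand is $R$
or some $Q_{g,C}$, where, in $V_\eta$, $g$ is a gap and $C$ is a ladder
system over a member of $\gen$. By Theorem \ref{NNR} and Lemma
\ref{iterable}, no reals are added and cardinals are preserved. The
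iterands have size at most $2^{\aleph_1}$. So G.C.H.\ and the
$\aleph_2$-c.c.\ imply that $2^{\aleph_1}=\aleph_2$ throughout.

\medskip\noindent{\bf Case 2:} $\cf(\kappa)>\aleph_1$.
Here $\kappa^{\aleph_1}=\kappa$. Iterate with finite support for $\kappa$
steps. Each iterand is a $\sigma$-centered poset of size at most
$\aleph_1$, or some $P_{g,C}$ with $g$ and $C$ as in Case 1. The iteration
is c.c.c.\ and has size $\kappa$.

\medskip
In both cases every subset of $\omega_1$ in the final model appears in
some $V_\eta$. We use bookkeeping to ensure the following.
\begin{enumerate}
\item If, in the final model, $g$ is a gap and $C$ is a ladder system over
a member of $\gen$, then the pair $(g,C)$ is treated at some stage. Note
that it is eligible at all late enough stages.
\item At unboundedly many stages the iterand is $R$ (in Case 1) or Cohen
forcing (in Case 2), and the next iterand treats the resulting generic gap
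with the empty ladder system.
\item In Case 2, every $\sigma$-centered poset on a subset of $\omega_1$
is used unboundedly often.
\end{enumerate}
Then $2^{\aleph_0}=\kappa$, and in Case 2 also $\mathfrak p>\aleph_1$.
Treating $(g,C)$ adds an uncountable thin set, so items 1 and 2 of the
theorem hold.

For item 3, let $E$ be a ladder system over $U\notin\gen$. Choose a stage
$\eta$ as in clause 2, with $U,E\in V_\eta$, and let $g$ be the gap added
there. It receives a Hausdorff subgap at the next stage, and so it is a
gap in the final model. Work in $V_\eta$, where $U\notin\gen$ holds as
well, and regard the remaining forcing as an iteration of the same kind.
Suppose that a condition $p$ forces that $g\rs(\dot A,\dot B)$ is an
$E$-Hausdorff subgap, as witnessed by a club $\dot D$.

Take a free model $M$ containing all these objects, with
$\delta=\delta_M\in U$. At a stage in $M$, the ladder system used is over
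a member of $\gen$ that belongs to the extension of $M$. As long as that
extension is free, this set omits $\delta$. We claim that there is a
generic filter $G$, containing $p$ and an $M$-generic condition, such that
for every $j$ the set
\[ N_j=\{i<\delta\mid X(a_i,b_j)<\lambda^E_\delta(i)\} \]
guesses $M[G]$.

In Case 1, use Lemma \ref{closed} at the first step. It gives a guessing
set $N$ that is almost included in every $N_j$. Then apply Lemma \ref{CS}
to $N$ and the rest of the iteration, using Theorem \ref{countable}. In
Case 2 any $G$ containing $p$ will do. Each $N_j$ guesses after the first
step by Lemma \ref{cohen}. It continues to do so by Theorem \ref{finite}
and Lemmas \ref{centered} and \ref{FS}.

Since $D\in M[G]$, we have $\delta\in U\cap D$. Take any
$j\in B\setminus\delta$. As $A\in M[G]$, the set $N_j\cap A$ is unbounded
in $\delta$. This contradicts the choice of $D$, and Theorem \ref{main} is
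proved. \qed

\section{$S$-Hausdorff gaps when $\mathfrak p>\aleph_1$}

The proof of Theorem \ref{second} uses Solovay's almost disjoint coding
lemma \cite{MS}, which holds under $\mathfrak p>\aleph_1$ by Bell's
theorem \cite{Bell}. We need it in the following form. Let $\mathcal B$
and $\mathcal Z$ be families of at most $\aleph_1$ subsets of a countable
set. Suppose that the members of $\mathcal Z$ are infinite and have finite
intersection with the members of $\mathcal B$. Then some set meets every
member of $\mathcal Z$ infinitely and every member of $\mathcal B$
finitely.

\medskip\noindent{\bf Proof of Theorem \ref{second}.}
We first normalize the gap. For $\zeta<\omega_1$ let
$i_\zeta=\min(I\setminus\zeta)$ and $j_\zeta=\min(J\setminus\zeta)$. For
all $\zeta\in S$ in some club, there is $\gamma<\zeta$ such that
$X(a_i,b_{j_\zeta})>X(a_{i_\zeta},b_{j_\zeta})$ for all
$i\in I\cap[\gamma,\zeta)$. By Fodor's lemma, $\gamma$ and
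$k=X(a_{i_\zeta},b_{j_\zeta})$ are constant on an uncountable set of
$\zeta$'s. Thin out this set so that $i_\zeta,j_\zeta<\zeta'$ for
$\zeta<\zeta'$ in it. Enumerate the corresponding pairs in type
$\omega_1$. This change of indices preserves being $S$-Hausdorff, and a
Hausdorff subgap of the new gap yields one of the old gap. So, writing
$X(i,j)$ for $X(a_i,b_j)$, we may assume that $I=J=\omega_1$ and
\begin{equation}\label{orient}
X(j,j)=k<X(i,j)\quad\mbox{for all }i<j.
\end{equation}

For each $\beta<\omega_1$, Fodor's lemma also gives $\gamma(\beta)$ such
that unboundedly many $\zeta$ satisfy
\begin{equation}\label{fodor}
X(i,\zeta)>X(\beta,\zeta)\quad\mbox{for all }i\in[\gamma(\beta),\zeta).
\end{equation}
Let $D$ be the club of limit ordinals closed under the function $\gamma$.
For $\delta\in D$ choose $j(\delta)\geq\delta$ such that, for every
$\beta<\delta$, some $\zeta\in[\delta,j(\delta)]$ satisfies (\ref{fodor}).
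For $m\in\omega$ put
\[ \Lambda_{\delta,m}=\{i<\delta\mid X(i,j(\delta))\leq m\}. \]
By (\ref{tri}), for each $j\leq j(\delta)$ the function $X(\cdot,j)$ is
bounded on $\Lambda_{\delta,m}$.

Fix surjections $h_i:\omega\to i+1$ with $h_i(0)=i$. Let $\mathcal A$ be
the countable algebra of subsets of $\omega_1$ generated by the sets
\[ \{i\mid t\in a_{h_i(n)}\}\quad\mbox{and}\quad
\{i\mid X(a_{h_i(n)},a_i)\leq t\}\qquad(n,t\in\omega). \]

\noindent{\bf Claim.} {\em Let $\Lambda=\Lambda_{\delta,m}$. Every
$\beta<\omega_1$ lies in some $O\in\mathcal A$ such that $O\cap\Lambda$ is
bounded in $\delta$.}
\medskip

Suppose first that $\beta<\delta$. Take $\zeta\in[\delta,j(\delta)]$ as in
(\ref{fodor}), and let $t$ bound $X(\cdot,\zeta)$ on $\Lambda$. Put
$O=\{i\mid a_i\cap t=a_\beta\cap t\}$. Each $i\in O\cap\Lambda$ satisfies
$X(i,\zeta)\leq X(\beta,\zeta)$, and hence $i<\gamma(\beta)<\delta$.

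Suppose next that $\beta\geq\delta$, say $\delta=h_\beta(n)$. Let
$t\geq X(a_\delta,a_\beta)$ bound $X(\cdot,\delta)$ on $\Lambda$, and put
\[ O=\{i\mid X(a_{h_i(n)},a_i)\leq t\mbox{ and }
a_{h_i(n)}\cap t=a_\delta\cap t\}. \]
If $i\in O\cap\Lambda$, then $z=h_i(n)<\delta$, and $X(z,\delta)\leq t$ by
(\ref{tri}). Since $a_z\cap t=a_\delta\cap t$, we get
$X(z,\delta)\leq X(\delta,\delta)$, contrary to (\ref{orient}). So
$O\cap\Lambda$ is empty, and the claim is proved.

\medskip
As $\mathcal A$ is countable, the claim gives a decreasing sequence
$(O^{\delta,m}_n\mid n\in\omega)$ in $\mathcal A$, with empty
intersection, such that each $\Lambda_{\delta,m}\setminus O^{\delta,m}_n$
is bounded in $\delta$. Apply Solovay's lemma to the following subsets of
$\omega\times\mathcal A$:
\[ Z_{\delta,m}=\{(n,O^{\delta,m}_n)\mid n\in\omega\},\qquad
B_\beta=\{(n,O)\mid\beta\in O\}. \]
We get $Z$ that meets each $Z_{\delta,m}$ infinitely and each $B_\beta$
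finitely. Choose $n_0$ and an uncountable $W$ such that
$Z\cap B_\beta\subseteq n_0\times\mathcal A$ for all $\beta\in W$. Given
$\delta$ and $m$, there is $n\geq n_0$ with $(n,O^{\delta,m}_n)\in Z$, and
then $W\cap O^{\delta,m}_n=\emptyset$. Thus $W\cap\Lambda_{\delta,m}$ is
always bounded in $\delta$.

Let $D'\subseteq D$ be a club of ordinals closed under
$\delta\mapsto j(\delta)$, and put $J'=\{j(\delta)\mid\delta\in D'\}$. Let
$I'\subseteq W$ be uncountable, with a point of $D'$ between any two of
its members. Suppose that $j\in J'$ and that $X(\cdot,j)$ is bounded on an
increasing $\omega$-sequence in $I'\cap j$. The supremum $\delta$ of this
sequence is in $D'$, and $j(\delta)\leq j$. So the sequence lies in some
$\Lambda_{\delta,m}$, which is impossible. Hence $g\rs(I',J')$ is
Hausdorff. \qed

A Hausdorff gap is $E$-Hausdorff for some ladder system $E$ over
$\omega_1$. Simply put the $n$-th point of the ladder at $\delta$ above
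the finitely many $i<\delta$ with $X(a_i,b_\delta)\leq n$. So if
$\mathfrak p>\aleph_1$ and (A) holds for a stationary set $S$, then the
gap in (B) must depend on $E$.

We do not know whether this remains true when $\mathfrak p=\aleph_1$.
Theorem \ref{main} also leaves open the case of a singular continuum of
cofinality $\aleph_1$, and the question of whether the family of sets
satisfying (A) can fail to be normal.

\end{document}
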